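\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{stmaryrd}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\PMod}{\mathrm{PMod}}

\numberwithin{equation}{section}

\title[Swan's theorem for Iwasawa algebras]
{An elementary proof of Swan's theorem\\ for Iwasawa algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

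\begin{abstract}
	Let $p$ be a prime and let $\cG$ be a semi-direct product of a finite
	normal subgroup and $\Z_p$. Nickel has shown that a finitely generated
	projective module over the Iwasawa algebra of $\cG$, localized at a prime
	of height $1$, is determined by its base change to the total ring of
	fractions. We give a short and self-contained proof of this analogue of
	Swan's theorem by restricting to commutative subrings. The argument
	makes no use of Cartan maps and applies to all twisted group rings of
	finite groups over local domains.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $\cG = H \rtimes \Gamma$, where $H$ is finite and
$\Gamma \simeq \Z_p$. Let $\cO$ be the ring of integers in a finite extension
$F$ of $\Q_p$. We write $\Lambda^{\cO}(\cG)$ for the Iwasawa algebra
$\cO\llbracket \cG \rrbracket$ and $\cQ^F(\cG)$ for its total ring of
fractions. Choose an open subgroup $\Gamma_0$ of $\Gamma$ that is central in
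$\cG$. Each prime ideal $\fp$ of $\Lambda^{\cO}(\Gamma_0)$ then gives rise to
a localization $\Lambda^{\cO}_{\fp}(\cG)$.

Nickel \cite[Corollary 2.12]{Nic} proved that, for $\fp$ of height $1$, two
finitely generated projective $\Lambda^{\cO}_{\fp}(\cG)$-modules are
isomorphic as soon as they become so over $\cQ^F(\cG)$. The model for this
statement is Swan's theorem \cite[\S 6]{Sw60} on group rings of finite groups.
It is the tool by which the projective summands of local and global Iwasawa
modules are identified in \cite[\S 4 and \S 5]{Nic}.

The proof in \cite{Nic}, which is the only one we know of, has three layers.
The first is Brauer's theorem that the Cartan map of a modular group algebra
is injective. The second is its extension to crossed products by Ardakov and
Wadsley \cite{AW}. The third consists of a decomposition map and a
Cartan--Brauer square, which transfer the injectivity to characteristic zero,
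followed by completion and cancellation.

We replace all three by one direct argument. It rests on the observation that
$\Lambda^{\cO}_{\fp}(\cG)$ is a crossed product of a special kind: the
coefficient ring $\Lambda^{\cO}_{\fp}(\Gamma_0)$ is central. Hence every
cyclic subgroup of $\cG/\Gamma_0$ gives a \emph{commutative} subring, and over
such a subring the theorem amounts to a comparison of ranks. A projective
module $P$ is determined by the dimensions of the spaces $\Hom(P,V)$ with $V$
simple, and Artin's relation between permutation characters recovers these
dimensions from the cyclic subgroups. We prove all of these steps below.
Beyond basic module theory (Nakayama's lemma, the Jordan--H\"older theorem,
semisimple rings), we only assume that a rational representation of a finite
group is determined by its character. In particular, we use neither Brauer's
theorem nor Swan's, and the latter comes out as a special case. The
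restrictions on the height of $\fp$ and on the dimension of $\Gamma$ turn out
to be unnecessary.

The techniques are classical. Artin induction was brought to the study of
projective modules by Swan \cite{Sw60} and axiomatized by Lam \cite{Lam}.
Closest to our argument is the proof of Brauer's theorem by reduction to
cyclic groups in \cite[Theorem 2.20]{Sw70}, which Kang and Zhu
\cite[\S 2]{KZ} have adapted to artinian coefficient rings. Tensoring modules
over a crossed product with representations of the group is also the main
device of \cite{AW}. Our contribution is to apply these ideas directly to the
two projective modules in question, so that no intermediate statement about
Cartan maps is needed.

In \S \ref{sec:twisted} we prove the result for twisted group rings over
local domains (Theorem \ref{thm:twisted}). In \S \ref{sec:Iwasawa} we
specialize to Iwasawa algebras and obtain Nickel's theorem (Corollary
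\ref{cor:Iwasawa}). For readers who are willing to quote Swan's theorem,
Remark \ref{rem:untwist} contains a second proof, which is a single change of
scalars.

\subsection*{Notation and conventions}
Rings are unital and act on the left. For a ring $B$ we write $\PMod(B)$ for
the category of finitely generated projective $B$-modules. Throughout, $R$ is
a commutative local domain with maximal ideal $\fm$, residue field $k$ and
field of fractions $K$. The image of $R$ in an $R$-algebra is always central.
If a group $G$ acts on a finite set $X$, then $\Z[X]$ and $k[X]$ are the
associated permutation modules.

\section{Swan's theorem for twisted group rings} \label{sec:twisted}

\subsection{Projective modules}
We start with a standard consequence of Nakayama's lemma, and then settle the
commutative case.

\begin{lemma} \label{lem:criterion}
	Let $B$ be an $R$-algebra that is finitely generated as an $R$-module.
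	Then every simple $B$-module is a finite dimensional $k$-vector space.
	If $P, P' \in \PMod(B)$ satisfy
	\[
		\dim_k \Hom_B(P,V) = \dim_k \Hom_B(P',V)
	\]
	for all simple $B$-modules $V$, then $P \simeq P'$.
\end{lemma}

\begin{proof}
	A simple module $V$ is finitely generated over $R$, so that
	$\fm V \neq V$ and hence $\fm V = 0$. Thus the Jacobson radical $J$ of $B$
	contains $\fm B$, and $B/J$ is a finite dimensional semisimple
	$k$-algebra. The multiplicity of $V$ in $P/JP$ is
	$\dim_k \Hom_B(P,V) / \dim_k \End_B(V)$, so the hypothesis gives an
	isomorphism $P/JP \simeq P'/JP'$. Lift it to a map $P \rightarrow P'$.
	This map is surjective by Nakayama's lemma and therefore splits. Its
	kernel $N$ is then finitely generated with $N/JN = 0$, whence $N = 0$.
\end{proof}

\begin{lemma} \label{lem:commutative}
	Let $B$ be a commutative $R$-algebra that is free of finite rank over $R$
	and let $P, P' \in \PMod(B)$. If $K \otimes_R P \simeq K \otimes_R P'$ as
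	$K \otimes_R B$-modules, then $P \simeq P'$.
\end{lemma}

\begin{proof}
	Let $\fn$ be a maximal ideal of $B$. Over the local ring $B_{\fn}$ the
	module $P_{\fn}$ is free, say of rank $r$, and so
	$\Hom_B(P, B/\fn) \simeq (B/\fn)^r$. Since $B_{\fn}$ is torsionfree over
	$R$, the commutative ring $K \otimes_R B_{\fn}$ is non-zero. The module
	$(K \otimes_R P)_{\fn}$ is free of rank $r$ over it. Hence $r$ only
	depends on $K \otimes_R P$, and Lemma \ref{lem:criterion} applies.
\end{proof}

\subsection{Permutation modules}
The next lemma is Artin's induction theorem for the trivial character, read
over $k$ by the argument of Brauer and Nesbitt (compare
\cite[\S 13.1 and \S 15.2]{Ser}).

\begin{lemma} \label{lem:Artin}
	Let $G$ be a finite group. There are finite $G$-sets $X$ and $Y$, both
	disjoint unions of sets $G/C$ with $C$ cyclic, such that the
	$k[G]$-modules $k^{|G|} \oplus k[X]$ and $k[Y]$ have the same composition
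	factors, counted with multiplicity. Here $G$ acts trivially on $k^{|G|}$.
\end{lemma}

\begin{proof}
	Let $C$ run through the cyclic subgroups of $G$ and let
	$\mathbf{1}_C : G \rightarrow \{0,1\}$ be the indicator function of $C$.
	These subgroups cover $G$, so $\prod_C (1 - \mathbf{1}_C) = 0$. They are
	closed under intersection, so expanding the product gives
	$1 = \sum_C a_C \mathbf{1}_C$ with $a_C \in \Z$. We evaluate this at
	$x^{-1} g x$ and sum over $x \in G$ to get
	\begin{equation} \label{eqn:Artin}
		|G| = \sum_C a_C |C| \, \pi_C(g) \qquad \text{for all } g \in G,
	\end{equation}
	where $\pi_C(g)$ is the number of fixed points of $g$ on $G/C$. Put
	$|a_C| \cdot |C|$ copies of $G/C$ into $X$ if $a_C < 0$, and into $Y$ if
	$a_C > 0$. By \eqref{eqn:Artin} the lattices
	$L := \Z^{|G|} \oplus \Z[X]$ and $L' := \Z[Y]$ have the same character,
	so that $\Q \otimes L \simeq \Q \otimes L'$. This proves the lemma if $k$
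	has characteristic zero.

	Suppose that $k$ has characteristic $\ell > 0$. Clearing denominators, we
	find an injective $\Z[G]$-linear map $L \rightarrow L'$ with finite
	cokernel $T$. Multiplication by $\ell$ and the snake lemma give exact
	sequences
	\begin{gather*}
		0 \longrightarrow T[\ell] \longrightarrow T
		\stackrel{\ell}{\longrightarrow} T \longrightarrow T/\ell T
		\longrightarrow 0, \\
		0 \longrightarrow T[\ell] \longrightarrow L/\ell L \longrightarrow
		L'/\ell L' \longrightarrow T/\ell T \longrightarrow 0.
	\end{gather*}
	By the first, $T[\ell]$ and $T/\ell T$ have the same composition factors.
	By the second, so do $L/\ell L$ and $L'/\ell L'$. Now extend scalars from
	$\F_{\ell}$ to $k$.
\end{proof}

\subsection{Twisted group rings}
Let $G$ be a finite group. A \emph{twisted group ring} of $G$ over $R$ is an
$R$-algebra $\Lambda$ with an $R$-basis of units $u_g$, $g \in G$, such that
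$u_1 = 1$ and $u_g u_h \in R^{\times} u_{gh}$ for all $g,h \in G$. Each
subgroup $C$ of $G$ defines a subalgebra
\[
	\Lambda_C := \bigoplus_{g \in C} R u_g.
\]
As $g$ runs through representatives of the cosets $Cg$, the $u_g$ form a basis
of $\Lambda$ over $\Lambda_C$. Hence restriction maps $\PMod(\Lambda)$ to
$\PMod(\Lambda_C)$. If $C$ is cyclic with generator $c$, then $u_c$ generates
the $R$-algebra $\Lambda_C$, which is therefore commutative.

\begin{theorem} \label{thm:twisted}
	Let $\Lambda$ be a twisted group ring of a finite group $G$ over the local
	domain $R$ and let $P, P' \in \PMod(\Lambda)$. If
	$K \otimes_R P \simeq K \otimes_R P'$ as $K \otimes_R \Lambda$-modules,
	then $P \simeq P'$ as $\Lambda$-modules.
\end{theorem}

\begin{proof}
	Fix a simple $\Lambda$-module $V$. For a finite dimensional $k[G]$-module
	$M$, the rule $u_g (m \otimes v) := gm \otimes u_g v$ makes
	$M \otimes_k V$ a $\Lambda$-module. We put
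	\[
		\delta(M) := \dim_k \Hom_{\Lambda}(P, M \otimes_k V)
		- \dim_k \Hom_{\Lambda}(P', M \otimes_k V) \in \Z.
	\]
	By Lemma \ref{lem:criterion} it is enough to show that $\delta(k) = 0$.
	Since $P$ and $P'$ are projective, $\delta$ is additive on short exact
	sequences. So $\delta(M)$ only depends on the composition factors of $M$.

	For every subgroup $C$ of $G$ we have Frobenius reciprocity
	\begin{equation} \label{eqn:reciprocity}
		\Hom_{\Lambda}(P, k[G/C] \otimes_k V) \simeq \Hom_{\Lambda_C}(P, V),
	\end{equation}
	and likewise for $P'$. Indeed, $G$ acts on $\Hom_R(P,V)$ by
	$g \cdot f := u_g f u_g^{-1}$, as scalars cancel under conjugation. An
	$R$-linear map $x \mapsto \sum_{s \in G/C} s \otimes f_s(x)$ from $P$ to
	$k[G/C] \otimes_k V$ is $\Lambda$-linear if and only if
	$f_{gs} = g \cdot f_s$ for all $g$ and $s$. Such a family $(f_s)$
	corresponds, via its member at the trivial coset, to a $C$-invariant
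	element of $\Hom_R(P,V)$, that is, to a $\Lambda_C$-linear map.

	If $C$ is cyclic, then $P \simeq P'$ as $\Lambda_C$-modules by Lemma
	\ref{lem:commutative}, and \eqref{eqn:reciprocity} gives
	$\delta(k[G/C]) = 0$. With $X$ and $Y$ as in Lemma \ref{lem:Artin} we
	conclude that
	\[
		|G| \cdot \delta(k) = \delta(k[Y]) - \delta(k[X]) = 0.
	\]
	This is an equality of integers, so $\delta(k) = 0$.
\end{proof}

The case $\Lambda = R[G]$ is Swan's theorem.

\section{Iwasawa algebras} \label{sec:Iwasawa}

Let $F$ be a finite extension of $\Q_p$ with ring of integers $\cO$. Let $\cG$
be a profinite group with an open central subgroup $\Gamma_0 \simeq \Z_p^d$,
where $d \geq 0$. This covers every $\cG = H \rtimes \Gamma$ with $H$ finite
and $\Gamma \simeq \Z_p^d$, because $\Gamma^{p^n}$ acts trivially on $H$ for
large $n$. The groups considered in \cite{Nic} are those with $d = 1$.

The ring $\Lambda^{\cO}(\Gamma_0) \simeq
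\cO \llbracket T_1, \dots, T_d \rrbracket$ is a domain. Let $\fp$ be any of
its prime ideals and put
\[
	R := \Lambda^{\cO}(\Gamma_0)_{\fp}, \qquad
	\Lambda^{\cO}_{\fp}(\cG) :=
	R \otimes_{\Lambda^{\cO}(\Gamma_0)} \Lambda^{\cO}(\cG), \qquad
	G := \cG / \Gamma_0.
\]
The total ring of fractions $\cQ^F(\cG)$ is the localization of
$\Lambda^{\cO}(\cG)$ at its central regular elements. For $d = 1$ and $\fp$ of
height $1$, the following is \cite[Corollary 2.12]{Nic}.

\begin{corollary} \label{cor:Iwasawa}
	Put $\Lambda := \Lambda^{\cO}_{\fp}(\cG)$. Two modules
	$P, P' \in \PMod(\Lambda)$ are isomorphic if and only if the
	$\cQ^F(\cG)$-modules $\cQ^F(\cG) \otimes_{\Lambda} P$ and
	$\cQ^F(\cG) \otimes_{\Lambda} P'$ are isomorphic.
\end{corollary}

\begin{proof}
	Choose a lift $u_g \in \cG$ of each $g \in G$, with $u_1 = 1$. These lifts
	are a basis of $\Lambda^{\cO}(\cG)$ over the central subring
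	$\Lambda^{\cO}(\Gamma_0)$, and $u_g u_h \in \Gamma_0 u_{gh}$. Thus
	$\Lambda$ is a twisted group ring of $G$ over the local domain $R$.
	A regular element of $\Lambda^{\cO}(\cG)$ stays regular in the finite
	dimensional $K$-algebra $K \otimes_R \Lambda$ and so is a unit there.
	Hence $\cQ^F(\cG) = K \otimes_R \Lambda$, and Theorem \ref{thm:twisted}
	gives the non-trivial implication.
\end{proof}

Taking for $\fp$ the maximal ideal, we see that the statement also holds for
$\Lambda^{\cO}(\cG)$ itself.

\begin{remark} \label{rem:untwist}
	In \cite[Remark 2.13]{Nic} it is shown that an inseparable residue
	extension prevents one from applying Hattori's version \cite{Hat} of
	Swan's theorem to $\Lambda = \Lambda^{\cO}_{\fp}(\cG)$. However, $\Lambda$
	turns into an ordinary group ring after a change of scalars, and this
	gives a second proof of Nickel's theorem.

	Let $\cG = H \rtimes \Gamma$ with $\Gamma_0 \subseteq \Gamma \simeq \Z_p$
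	and let $\fp$ be of height $1$. Let $S$ be the localization of
	$\Lambda^{\cO}(\Gamma)$ at a prime above $\fp$. This is a discrete
	valuation ring containing $R$, and its residue field $k'$ is a finite
	extension of $k$. If $\rho: \cG \rightarrow \Gamma$ denotes the
	projection, then the homomorphism
	\[
		\cG \longrightarrow (S \otimes_R \Lambda)^{\times}, \qquad
		\sigma \longmapsto \rho(\sigma)^{-1} \otimes \sigma
	\]
	is trivial on $\Gamma_0$ and maps the $u_g$ to an $S$-basis. It therefore
	induces an isomorphism $S[G] \simeq S \otimes_R \Lambda$. Swan's theorem
	\cite[Theorem 32.1]{CR} says that finitely generated projective
	$S[G]$-modules are isomorphic if they become so over the field of
	fractions of $S$. So if $P, P' \in \PMod(\Lambda)$ satisfy
	$K \otimes_R P \simeq K \otimes_R P'$, then
	$S \otimes_R P \simeq S \otimes_R P'$. For every simple $\Lambda$-module
	$V$ we have
	\[
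		\Hom_{S \otimes_R \Lambda}(S \otimes_R P, k' \otimes_k V) \simeq
		k' \otimes_k \Hom_{\Lambda}(P, V),
	\]
	and likewise for $P'$. Lemma \ref{lem:criterion} now yields $P \simeq P'$.
\end{remark}

We finally record the consequence for relative $K$-theory. For $d = 1$ it is
\cite[Corollary 2.14]{Nic} if $\fp$ has height $1$, and it is known from
Witte's work \cite[Corollary 3.8]{Wit} if $\fp$ is maximal.

\begin{corollary}
	For every prime ideal $\fp$ of $\Lambda^{\cO}(\Gamma_0)$, the connecting
	homomorphism maps $K_1(\cQ^F(\cG))$ onto
	$K_0(\Lambda^{\cO}_{\fp}(\cG), \cQ^F(\cG))$.
\end{corollary}

\begin{proof}
	Write $\Lambda := \Lambda^{\cO}_{\fp}(\cG)$ and $\cQ := \cQ^F(\cG)$.
	In view of the exact sequence \cite[Chapter 15]{Sw68}
	\[
		K_1(\cQ) \longrightarrow K_0(\Lambda, \cQ) \longrightarrow
		K_0(\Lambda) \longrightarrow K_0(\cQ)
	\]
	we have to show that the last map is injective. If $[P] - [P']$ lies in
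	its kernel, then $P \oplus \Lambda^n$ and $P' \oplus \Lambda^n$ become
	isomorphic over $\cQ$ for some $n$. They are then isomorphic by Corollary
	\ref{cor:Iwasawa}, so that $[P] = [P']$.
\end{proof}

\end{document}
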